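\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\act}{act}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Germ}{\mathscr{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cont}{2^{\aleph_0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf The number of simple groups in a local isomorphism class}
\author{Claude}
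\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sc$ be the class of non-discrete, compactly generated, topologically simple, totally disconnected, locally compact groups. Simon Smith constructed $\cont$ non-isomorphic groups in $\Sc$ with a common compact open subgroup, and it was recently shown that $\Sc$ has $\cont$ local isomorphism classes.

We determine how the groups in $\Sc$ are distributed among these classes. The number of isomorphism types in a local isomorphism class is one of $1,2,3,\ldots,\aleph_0,\cont$, and each of these values is taken by exactly $\cont$ classes. Moreover, $\cont$ groups in $\Sc$ are Lie-reminiscent.

The examples act on right-angled buildings of infinite rank. We recover the building from any compact open subgroup, and use this to locate all the simple groups with the same local structure.
\end{abstract}

\maketitle

%
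%
\section{Introduction}

We determine how many simple groups a local isomorphism class can contain, and how often each possibility occurs. Throughout, $\Sc$ is the class of totally disconnected, locally compact (t.d.l.c.) groups that are non-discrete, compactly generated and topologically simple. Two t.d.l.c.\ groups are {\em locally isomorphic} if some compact open subgroup of one is topologically isomorphic to a compact open subgroup of the other. For $G\in\Sc$, let
\[\nu(G):=\text{the number of isomorphism types of groups in $\Sc$ that are locally isomorphic to $G$}.\]

George Willis asked whether a non-discrete simple t.d.l.c.\ group is determined by its local isomorphism class (\cite[Problem 4.3]{Willis}). Counterexamples were found in \cite{BEW} and \cite{CDM}. In the latter paper, Pierre-Emmanuel Caprace and Tom De Medts call $G$ {\em Lie-reminiscent} if every topologically simple t.d.l.c.\ group locally isomorphic to $G$, whether compactly generated or not, is isomorphic to $G$. The two counting theorems closest to our work are the following.

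\begin{itemize}
\item {\em There is a group $G\in\Sc$ with $\nu(G)=\cont$.} This is the theorem of Simon Smith (\cite[Section 7]{Smith}) which first showed that $\Sc$ has uncountably many isomorphism types.
\item {\em There are $\cont$ local isomorphism classes in $\Sc$.} This was left open in \cite{Smith}, and was proved in 2026 by Castellano, Fari\~na-Asategui, Garciarena, Marchionna, Quick, Reid, Smith, Tornier, Vannacci and Wilson (\cite[Theorem A]{Ten}).
\end{itemize}

\noindent In another direction, Sebastian Giersbach (\cite{Giersbach}) has obtained $\cont$ quasi-isometry classes in $\Sc$. The first theorem above gives the size of one part of the partition of $\Sc$ by local isomorphism, and the second gives the number of parts. Our main result contains both, and gives the number of parts of every size.

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item For every $G\in\Sc$, the cardinal $\nu(G)$ is finite, $\aleph_0$ or $\cont$.
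\item For each $\kappa\in\{1,2,3,\ldots\}\cup\{\aleph_0,\cont\}$, there are exactly $\cont$ local isomorphism classes in $\Sc$ on which $\nu$ takes the value $\kappa$.
\item Among the classes in (2) there are $\cont$ that each contain $\kappa$ abstractly simple groups which share a compact open subgroup and are pairwise non-isomorphic as abstract groups. For finite $\kappa$, these groups can be chosen to form a chain of open subgroups $H_1<\cdots<H_\kappa$ such that every topologically simple t.d.l.c.\ group locally isomorphic to $H_1$ is isomorphic to some $H_i$.
\end{enumerate}
\end{theorem}

The continuum hypothesis is not assumed in (1). The case $\kappa=1$ gives the opposite extreme to Smith's theorem.

\begin{corollary}
There are exactly $\cont$ isomorphism types of Lie-reminiscent groups in $\Sc$.
\end{corollary}

To compute $\nu(G)$ one must control every simple group that is locally isomorphic to $G$. Following \cite{BEW} and \cite{CDM}, we regard these as open subgroups of the group of germs of $G$. The constructions in \cite{Smith} and \cite{Ten} use groups acting on trees with Tits' independence property. Already for locally finite trees, such groups have germs that do not come from the tree (\cite{CDM}). We use instead a right-angled building whose defining graph is infinite and has one end. Each chamber then lies on infinitely many walls, and a compact open subgroup detects all but finitely many walls through its non-abelian composition factors. From this we show that every germ is induced by an automorphism of the building (Theorem~\ref{thm:rigid}). The defining graph is therefore a local invariant, and it can be chosen in $\cont$ ways. The value of $\nu$ is controlled separately, by prescribing local actions on one family of walls. We use $\Aut M_{22}$ for finite values, $M_{12}$ for $\aleph_0$, and $\Alt(6)$ for $\cont$.

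Several ingredients have earlier sources. Prescribed local actions were introduced by Burger and Mozes (\cite{BM}), and carried over to right-angled buildings by De Medts, Silva and Struyve (\cite{DMSS}), following Caprace (\cite{Caprace}). Automorphisms built from symmetries that fix a star in the defining graph appear in work of Haglund and Paulin (\cite{HP}). Our proof of simplicity follows Tits (\cite{Tits}). The groups $H_2,\ldots,H_\kappa$ are analogues of Le Boudec's groups (\cite{LeBoudec}), studied for buildings by Bossaert and De Medts (\cite{BDM}). The relevance of self-normalising point stabilisers to groups of germs was found in \cite{CDM}, and signs of local actions are used systematically by Radu (\cite{Radu}).

Theorem~\ref{thm:main}(1) is proved in Section~\ref{sec:size}. The groups are built in Sections~\ref{sec:universal} and~\ref{sec:simple}, their germs are computed in Section~\ref{sec:local}, and the counting is done in Section~\ref{sec:count}. In our finite examples, open embeddability orders the class as a chain. We leave open the question of exactly which finite partial orders arise in this way.

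%
%
\section{Preliminaries}

Groups act from the left, and permutation groups carry the topology of pointwise convergence. Isomorphisms of topological groups are topological unless they are called abstract. {\em Almost all} means all but finitely many. We write $[a,b]=aba^{-1}b^{-1}$. If permutations $a,b$ are supported in a set $O$, and $gO\cap O=\emptyset$, then
\begin{equation}\label{eq:comm}
[[a,g],b]=[a,b].
\end{equation}

\subsection{Groups of germs}
Let $G\in\Sc$. Its action on a Cayley--Abels graph identifies $G$ with a closed vertex-transitive group of automorphisms of an infinite, connected, locally finite graph (see \cite{KM}). In particular $G$ is second countable. A second countable t.d.l.c.\ group has only countably many compact open subsets, and hence only countably many compactly generated open subgroups.

The {\em group of germs} $\Germ(G)$ consists of the isomorphisms between compact open subgroups of $G$, two of which are identified if they agree near the identity. No nontrivial element of $G$ centralises an open subgroup (\cite[Theorem 4.8]{BEW}), so conjugation embeds $G$ in $\Germ(G)$. The latter is a t.d.l.c.\ group in which $G$ is open (see \cite{BEW, CDM}). By construction,
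\begin{itemize}
\item[($*$)] every isomorphism between compact open subgroups of $G$ agrees near the identity with conjugation by exactly one element of $\Germ(G)$.
\end{itemize}
The arguments in the next lemma are standard in this theory.

\begin{lemma}\label{lem:germ}
Let $G\in\Sc$.
\begin{enumerate}
\item Every topologically simple t.d.l.c.\ group locally isomorphic to $G$ is isomorphic to an open subgroup of $\Germ(G)$.
\item Every isomorphism between open subgroups of $\Germ(G)$ is conjugation by a unique element of $\Germ(G)$. In particular, $G$ has index $|\Out G|$ in its normaliser.
\item A subgroup of $\Germ(G)$ generated by finitely many conjugates of $G$ lies in $\Sc$. It is abstractly simple if $G$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify a compact open subgroup $V$ of such a group $H$ with one of $G$. Sending $h\in H$ to the germ of conjugation by $h$ gives a homomorphism $H\to\Germ(G)$ that is the identity on $V$. It is continuous and open, and its kernel is a proper closed normal subgroup.

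(2) If an isomorphism $\varphi$ agrees near the identity with conjugation by $g$, then for each $h$ in its domain the elements $\varphi(h)$ and $ghg^{-1}$ induce the same germ. They are equal by ($*$).

(3) The subgroup is open and compactly generated. Let $V$ be the intersection of the given conjugates, and let $b\neq1$ lie in a normal subgroup $B$. For $v$ near the identity we have $[b,v]\in B\cap V$, and by ($*$) some such commutator is nontrivial. So $B$ meets each of the conjugates nontrivially. It contains them all if $B$ is closed or $G$ is abstractly simple.
\end{proof}

\subsection{Graphs}
A {\em labelled graph} $(\Gamma,q)$ is a graph $\Gamma$ without loops or multiple edges, with vertex set $I$, together with integers $q_i\geq6$ for $i\in I$. Let $\lk(i)$ be the set of neighbours of $i$, and let $\st(i):=\lk(i)\cup\{i\}$ be the {\em star} of $i$. Write $Q:=\Aut(\Gamma,q)$. Let $Q[i]$ be the pointwise stabiliser of $\st(i)$ in $Q$, and put $Q^+:=\langle Q[i]:i\in I\rangle\unlhd Q$.

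\begin{definition}
A labelled graph is {\em admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\Gamma$ is connected, locally finite and one-ended. It has no cycles of length $3$ or $4$, and no vertices of valency one.
\item[(A2)] $\Gamma\setminus\st(i)$ is connected for every $i\in I$.
\item[(A3)] $Q$ has finite vertex stabilisers and finitely many orbits on $I$, and $|Q:Q^+|$ is finite. Each $Q[i]$ has order at most $2$, and $Q[i]\cap Q[j]=1$ whenever $i$ and $j$ are adjacent.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) describe an infinite version of the atomic graphs of Bestvina, Kleiner and Sageev (\cite{BKS}). By (A1), each vertex of $\lk(i)$ has a neighbour outside $\st(i)$. Together with (A2), this shows that $\Gamma$ remains connected when one vertex, or two adjacent vertices, are removed. By (A3), the groups $Q$ and $Q^+$ are finitely generated and discrete. Examples are given in Lemma~\ref{lem:graphs}; until then, $(\Gamma,q)$ is any admissible labelled graph.

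\subsection{Right-angled buildings}
Let $P$ be the graph product over $\Gamma$ of the groups $P_i=\mathbb{Z}/q_i\mathbb{Z}$, so that $P_i$ and $P_j$ commute when $i$ and $j$ are adjacent. For $Z\subseteq I$ put $P_Z:=\langle P_i:i\in Z\rangle$. The {\em building} $X$ is the Cayley graph of $P$ with respect to $\bigcup_i P_i\setminus\{1\}$. Its vertices are called {\em chambers}. Its maximal complete subgraphs are the cosets $xP_i$, called {\em panels}; such a panel and its edges have {\em type} $i$.

The {\em wall} $J=J_i(x)$, of type $i$, is the set of edges of type $i$ in its {\em carrier} $N(J):=xP_{\st(i)}$. We write $\W$ for the set of walls, and $\W(x):=\{J_i(x):i\in I\}$. The components left when the edges of $J$ are deleted are the {\em sectors} of $J$. A wall {\em separates} two sets if they lie in two different sectors. Two walls {\em cross} if they are $J_i(x)$ and $J_j(x)$ for some chamber $x$ and adjacent $i,j$. We use the following standard facts (see \cite[Sections 2 and 8]{Genevois} or \cite[Section 2]{GM}, where walls are called hyperplanes).

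\begin{itemize}
\item[(W1)] The edges of an induced $4$-cycle have types $i,j,i,j$ with $i,j$ adjacent. Walls are the classes of the equivalence relation on edges generated by lying in one panel or being opposite in an induced $4$-cycle.
\item[(W2)] Each panel of a wall $J$ of type $i$ meets each sector of $J$ exactly once, and $N(J)$ meets each sector in a coset of $P_{\lk(i)}$. A path is a geodesic if and only if it uses no wall twice. In particular, sectors are convex.
\item[(W3)] If $J$ and $K$ cross, then each sector of $J$ meets each sector of $K$. If they are distinct and do not cross, then $N(K)$ lies in a sector $\Sigma$ of $J$, and $N(J)$ lies in a sector $\Sigma'$ of $K$, and $X=\Sigma\cup\Sigma'$.
\item[(W4)] Each coset $xP_Z$ is convex and has a unique chamber nearest to any given chamber. The walls used by a shortest path between two such cosets are exactly the walls that separate them.
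\end{itemize}

A {\em shadow} of $J$ is the complement of a sector of $J$, and $O(J,x)$ denotes the shadow of $J$ that omits $x$. Fix a base chamber $o$, and put $O_J:=O(J,o)$. The sector of $J$ containing $o$ is {\em inner} and the others are {\em outer}. Order $\W$ by
\[J\leq K\iff O_K\subseteq O_J.\]
By (W3), we have $J<K$ if and only if $J$ separates $o$ from $N(K)$. In that case $N(K)\cup O_K$ lies in one outer sector of $J$, and $N(J)$ lies in the inner sector of $K$. Also by (W3), $O_J$ meets $O_K$ if and only if $J$ and $K$ cross or are comparable, and these two possibilities exclude each other. Let $\gamma(K)$ be the chamber of $N(K)$ nearest to $o$. By (W4), the walls $J<K$ are the finitely many walls that separate $o$ from $\gamma(K)$. A {\em down-set} is a subset of a partially ordered set that is closed under passing to smaller elements.

\begin{lemma}\label{lem:walls}
Let $x$ be a chamber and $J$ a wall.
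\begin{enumerate}
\item For almost all $K\in\W(x)$, the set $N(K)\cup O(K,x)$ lies in the sector of $J$ containing $x$, and $O(K,x)\cap N(J)=\emptyset$. In particular, every sector contains a shadow.
\item If $y\neq x$, then $N(K)\cup O(K,x)$ and $N(K')\cup O(K',y)$ are disjoint for all $K$ in a cofinite subset of $\W(x)$ and all $K'$ in a cofinite subset of $\W(y)$.
\item Almost all $K\in\W(x)$ satisfy $\gamma(K)=x$ and $O_K=O(K,x)$. We have $x\in O_J$ if and only if $K>J$ for almost all $K\in\W(x)$.
\item Two walls cross if and only if they are incomparable and have a common upper bound.
\item If $K\neq J$ and $r\in\N$, then only finitely many chambers of $N(J)$ lie within distance $r$ of $N(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ have type $i$. For (1), discard the walls of $\W(x)$ whose type lies in $\st(i)$, and those that separate $x$ from $N(J)$. Then apply (W3). For (2), apply (1) to a wall separating $x$ from $y$.

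By (1), for almost all $K\in\W(x)$ every wall separating $o$ from $x$ separates $o$ from $N(K)$. For these $K$ we have $\gamma(K)=x$, and so $O_K=O(K,x)$. The rest of (3) follows from (1). By (3), two walls $J,K$ have a common upper bound if and only if $O_J$ meets $O_K$, which gives (4).

For (5), there is a wall $M\neq J$ whose carrier meets $N(J)$ and meets every path from $N(J)$ to $N(K)$. Indeed, take $M=K$ if the two carriers meet, and otherwise take the first wall used by a shortest path from $N(J)$ to $N(K)$. After a translation, $N(J)=P_{\st(i)}$ and $N(M)=P_{\st(m)}$ with $m\neq i$. The retraction $P\to P_{\st(i)}$ does not increase distances, and maps $N(M)$ onto $P_{\st(i)\cap\st(m)}$. This group is finite, because by (A1) the set $\st(i)\cap\st(m)$ is empty, a vertex or an edge. The chambers in question lie within distance $r$ of this finite set, in the locally finite graph $N(J)$.
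\end{proof}

Let $g:X\to X'$ be a graph isomorphism between two such buildings. It maps panels to panels, so for each chamber $x$ there is a bijection $\tau(g,x):I\to I'$ with $g(xP_i)=(gx)P'_{\tau(g,x)i}$. By (W1), $g$ maps walls to walls, $\tau(g,x)$ is an isomorphism of labelled graphs, and
\begin{equation}\label{eq:tau}
\tau(g,x)^{-1}\tau(g,y)\in Q[i]\quad\text{whenever $y\in xP_i$.}
\end{equation}
Put $A:=\Aut X$. Since $\tau(gh,x)=\tau(g,hx)\tau(h,x)$, the rule $\bar\tau(g):=\tau(g,x)Q^+$ defines a continuous homomorphism $A\to Q/Q^+$ that does not depend on $x$. Its kernel is denoted by $A^+$. We call $g\in A$ {\em type-preserving} if $\tau(g,x)=1$ for all $x$.

%
%
\section{The size of a local isomorphism class}\label{sec:size}

The two results of this section apply to all groups in $\Sc$. We use Souslin's theorem that an analytic set is countable or has cardinality $\cont$ (see \cite[Theorem 29.1]{Kechris}).

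\begin{theorem}\label{thm:dichotomy}
If $G\in\Sc$, then $\nu(G)\leq\aleph_0$ or $\nu(G)=\cont$.
\end{theorem}

\begin{proof}
Let $\mathcal{P}$ be the set of pairs $(\Delta,H)$, where $\Delta$ is a connected locally finite graph on $\N$ and $H\leq\Aut\Delta$ is closed and vertex-transitive. Every group in $\Sc$ is isomorphic to some such $H$. Code $H$ by the set $[H]$ of finite partial injections of $\N$ that extend to elements of $H$. The codes of closed subgroups of $\Sym(\N)$ are the non-empty sets that are closed under restriction, inversion and composition, and in which every member can be extended to any given point. Thus $\mathcal{P}$ is a standard Borel space. Let $\mathcal{A}$ be the set of pairs for which $H$ is topologically simple and locally isomorphic to $G$. All these groups $H$ lie in $\Sc$. We show that $\mathcal{A}$ is analytic.

The elements of $H$ extending a non-empty $s\in[H]$ form a compact set. Hence $H$ is topologically simple if and only if the following holds whenever $s,t\in[H]$ and $s$ moves a point: there is a finite set $Y$ containing the domain of $s$ such that, for each extension $s'\in[H]$ of $s$ with domain $Y$, the map $t$ is a restriction of a composite of partial maps $u(s')^{\pm1}u^{-1}$ with $u\in[H]$. Every quantifier here ranges over a countable set, so the condition is Borel.

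Fix a countable dense subgroup $D$ of $G$. Locally compact groups are complete. So $H$ is locally isomorphic to $G$ if and only if, for one of the countably many compact open subgroups $V\leq G$, there is a homomorphism $\psi:D\cap V\to H$ that is a homeomorphism onto a subgroup with open closure. These requirements are Borel in the pair $(H,\psi)$, where $\psi$ ranges over the Polish space $\Sym(\N)^{D\cap V}$. Therefore $\mathcal{A}$ is analytic.

Let $\iota_r(\Delta,H)$ be the isomorphism type of the finite structure formed by the ball of radius $r$ about $0$ in $\Delta$, its centre, and the set of members of $[H]$ with domain and range in this ball. Numbering these types gives a Borel map $\iota=(\iota_r)_{r}:\mathcal{P}\to\N^\N$. If two pairs have the same image, then K\"onig's lemma gives an isomorphism of the graphs that conjugates one group to the other. On the other hand, for a given topological group $H$, the value $\iota(\Delta,H)$ is determined by two compact open subsets of $H$: the stabiliser of $0$, and the set of elements taking $0$ to a neighbour. So the analytic set $\iota(\mathcal{A})$ maps onto the set of isomorphism types counted by $\nu(G)$, with countable fibres. Now apply Souslin's theorem.
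\end{proof}

Since $|\mathcal{P}|=\cont$, there are at most $\cont$ isomorphism types in $\Sc$, as is also noted in \cite{Smith}. When $\Out G$ is countable, the group of germs decides which alternative holds in Theorem~\ref{thm:dichotomy}.

\begin{proposition}\label{prop:criterion}
Let $G\in\Sc$ and $\lambda:=|\Germ(G):G|$. If $\lambda$ is countable, then so is $\nu(G)$. If $\lambda$ is uncountable and $\Out G$ is countable, then the groups $\langle G,gGg^{-1}\rangle$ with $g\in\Germ(G)$ fall into $\lambda$ isomorphism types, and $\nu(G)=\cont$.
\end{proposition}

\begin{proof}
If $\lambda$ is countable, then $\Germ(G)$ has only countably many compactly generated open subgroups, and Lemma~\ref{lem:germ}(1) applies.

In the second case $G$ has $\lambda$ conjugates, by Lemma~\ref{lem:germ}(2). Let $\mathcal{F}$ be the set of groups $\langle G,gGg^{-1}\rangle$. Each lies in $\Sc$ and so contains only countably many conjugates of $G$. Hence $|\mathcal{F}|=\lambda$. Fix $H\in\mathcal{F}$, and suppose that $H'=g^{-1}Hg\in\mathcal{F}$. Then $gGg^{-1}\leq H$, which leaves countably many possibilities for the coset $gG$. This coset determines $H'$, because $G\leq H'$. So each conjugacy class meets $\mathcal{F}$ in a countable set. Lemma~\ref{lem:germ}(2) and Theorem~\ref{thm:dichotomy} complete the proof.
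\end{proof}

%
%
\section{Groups acting on buildings of infinite rank: a universal group}\label{sec:universal}

For each integer $n$ that occurs as a label, fix a $3$-transitive group $F_n\leq\Sym(n)$ whose point stabiliser $E_n\leq\Sym(n-1)$ is almost simple, with socle of index at most $2$. We call the $F_n$ the {\em local groups}. Every nontrivial subnormal subgroup of $E_n$ contains the socle, which is perfect and is transitive on $n-1$ points.

A {\em marking of a wall} with $n$ sectors is an $F_n$-orbit of bijections from its set of sectors to $\{1,\ldots,n\}$. The permutations of the sectors that preserve a marking form a copy of $F_n$, the {\em group of the marking}. A {\em marking} $\omega$ of $X$ is a choice of a marking $\omega_J$ for every wall $J$. The group $A$ acts on the set of markings. Fix $\omega$, and define
\[G:=\{g\in A:g\omega=\omega\},\qquad U:=\{g\in G: go=o,\ \tau(g,o)=1\}.\]
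Then $G$ is closed in $A$, and $U$ is open in $G$ because $Q$ is discrete. For a shadow $O$, let $R_\omega(O)$ be the group of automorphisms that preserve $\omega$ and are supported in $O$. Put $R_J:=R_\omega(O_J)$. Let $E_J$ be the stabiliser of the inner sector in the group of $\omega_J$.

Suppose that $g\in A$ is supported in $O_J$. Then $g$ stabilises $J$. If $y\notin O_J$, then $g$ fixes pointwise every panel at $y$ that does not belong to $J$, and so $\tau(g,y)=1$. It follows that $g$ stabilises each sector of each wall $K\not\geq J$, and that $R_J\leq U$. We use these remarks freely. The base chamber is arbitrary, so statements about $O_J$ apply to all shadows.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item If markings $\omega_1,\omega_2$ agree outside a set $\K$ of walls, then $h\omega_1=\omega_2$ for some type-preserving $h\in A$ supported in $\bigcup_{K\in\K}O_K$.
\item Each permutation of the outer sectors of a wall $J$ is induced by a {\em switch at $J$}, that is, by some $h\in A$ supported in $O_J$ such that $h\omega$ and $\omega$ agree at all walls other than $J$. In particular, $R_J$ induces $E_J$.
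\item Let $\Sigma$ be a sector of a wall $J$ of type $i$, and let $\sigma\in Q[i]$. Then some $g\in G$ is supported in $\Sigma\setminus N(J)$ and satisfies $\tau(g,y)=\sigma$ for all $y\in\Sigma$.
\item The homomorphism $\tau(\cdot,o):G_o\to Q$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=J_i(y)$. The group $yP_iy^{-1}$ stabilises every panel of $J$ and permutes the sectors regularly. Given a permutation $\alpha$ of the outer sectors, map each outer sector $\Sigma$ to $\alpha\Sigma$ by the appropriate element of this group, and fix the inner sector pointwise. This defines a type-preserving automorphism $e(J,\alpha)$ supported in $O_J$.

(1) We may assume that $\K$ is closed upwards. Every wall has finitely many predecessors, so we can list $\W$ as $K_1,K_2,\ldots$ in such a way that $K_m<K_n$ implies $m<n$. Choose successively $h_n=e(K_n,\alpha_n)$ so that $h_n\cdots h_1\omega_1$ agrees with $\omega_2$ at $K_n$. This is possible because the local groups are transitive, and inductively we may take $h_n=1$ when $K_n\notin\K$. The element $h_n$ does not disturb the markings of earlier walls. The type-preserving automorphisms fixing $o$ have finite orbits on $X$, and each such orbit is fixed pointwise by almost all $h_n$. So the products $h_n\cdots h_1$ converge to an automorphism $h$ as required.

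(2) The marking $e(J,\alpha)\omega$ differs from $\omega$ only at walls $K\geq J$. Use (1) to correct it at the walls $K>J$.

(3) Choose the base chamber outside $\Sigma$, and let $y_0\in\Sigma\cap N(J)$. The group $Q$ acts on $P$ by automorphisms, and the map $y_0p\mapsto y_0\sigma(p)$ is an automorphism of $X$ fixing $N(J)$ pointwise. Let $h$ agree with it on $\Sigma$ and be the identity elsewhere. Then $h\in A$, and $\tau(h,y)=\sigma$ for $y\in\Sigma$. The marking $h\omega$ differs from $\omega$ only at walls $K$ with $N(K)\subseteq\Sigma$. These satisfy $O_K\subseteq\Sigma\setminus N(J)$, so we can correct $h$ using (1).

(4) For $\sigma\in Q$, correct the automorphism $op\mapsto o\sigma(p)$ using (1).
\end{proof}

For a down-set $S\subseteq\W$, let $C(S)$ be the intersection of the inner sectors of all the walls outside $S$. This is a convex set. Define
\[U(S):=\{g\in G: gx=x\text{ and }\tau(g,x)=1\text{ for all }x\in C(S)\}.\]
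Thus $U(\emptyset)=U$. If $J\notin S$, then $R_J\leq U(S)$. If $J\in S$, then the panel of $J$ at $\gamma(J)$ lies in $C(S)$, so $U(S)$ stabilises each sector of $J$.

\begin{proposition}\label{prop:series}
Let $S$ and $S^+=S\cup\{J\}$ be finite down-sets, with $J\notin S$. Then $U(S)$ stabilises $J$ and normalises $U(S^+)$, and $U(S)=R_JU(S^+)$. The action on the sectors of $J$ gives a surjection $U(S)/U(S^+)\to E_J$ whose kernel is a finite $2$-group.

Consequently $U$ is an infinite profinite group. The groups $U(S)$ with $S$ finite are open subnormal subgroups of $U$, and form a basis of identity neighbourhoods.
\end{proposition}

\begin{proof}
Let $J$ have type $i$. Since $\gamma(J)\in C(S)$, the group $U(S)$ stabilises $J$. Let $y\in C(S^+)\setminus C(S)$, so that $y\in O_J$. A wall separating $y$ from $N(J)$ would be greater than $J$ and would separate $y$ from $o$. It would then lie in the down-set $S$, which is impossible. So $y\in N(J)$. Hence $C(S^+)$ is the union of $C(S)$ and the panels of $J$ that meet $C(S)$. In particular $U(S)$ preserves $C(S^+)$, and so normalises $U(S^+)$.

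Suppose that $g\in U(S)$ stabilises every sector of $J$. Then $g$ fixes $C(S^+)$ pointwise. By (\ref{eq:tau}), we have $\tau(g,y)\in Q[i]$ for $y\in C(S^+)\setminus C(S)$. For each outer sector $\Sigma$, the convex set $C(S^+)\cap\Sigma$ is connected by edges with types in $\lk(i)$. So $\tau(g,\cdot)$ is constant on it, by (\ref{eq:tau}) and (A3). The kernel of $U(S)/U(S^+)\to E_J$ therefore embeds in $Q[i]^{q_i-1}$. By Lemma~\ref{lem:extend}(2) and (3), elements of $R_J$ realise all of $E_J$ and all of $Q[i]^{q_i-1}$.

For the last assertions, note that every finite down-set can be built up one wall at a time, and that every finite set of chambers lies in $C(S)$ for some finite $S$.
\end{proof}

%
%
\section{Simplicity}\label{sec:simple}

Let $G^+$ be the group generated by the groups $R_\omega(O)$, as $O$ ranges over all shadows. Clearly $G^+\leq G\cap A^+$. Call a subgroup $H\leq A^+$ {\em rich} if, for every shadow $O$, there is a marking $\omega'$ with $R_{\omega'}(O)\leq H$. Say that $H\leq A$ {\em flips} if, for every wall $J$, no sector of $J$ is invariant under the stabiliser $H_J$.

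\begin{lemma}\label{lem:rich}
Let $H$ be rich. Then the stabiliser in $H$ of any panel is transitive on that panel. In particular, $H$ flips and is transitive on chambers. Moreover $\tau(H_o,o)=Q^+$, and two walls lie in the same $H$-orbit if and only if their types lie in the same $Q^+$-orbit.
\end{lemma}

\begin{proof}
Let $x,y,z$ be distinct chambers in a panel of $J$. For any $\omega'$, the group $R_{\omega'}(O(J,z))$ stabilises this panel, and by Lemma~\ref{lem:extend}(2) it takes $x$ to $y$. Next, the inner sector of $J_i(o)$ lies in a shadow of that wall, so Lemma~\ref{lem:extend}(3) gives $Q[i]\leq\tau(H_o,o)$. The remaining statements follow, since $H\leq A^+$.
\end{proof}

\begin{lemma}\label{lem:flip}
If $H$ flips, and $O,O'$ are shadows, then $hO\subseteq O'$ for some $h\in H$.
\end{lemma}

\begin{proof}
Suppose first that there is a chamber $x\in O'\setminus O$. By Lemma~\ref{lem:walls}(1), some $K\in\W(x)$ has $O(K,x)\subseteq O'\setminus O$. The sector of $K$ containing $x$ then contains $O$, and any element of $H_K$ that moves this sector takes $O$ into $O'$. If instead $O'\subseteq O$, choose a shadow $O''$ disjoint from $O$. By the first case we can move $O$ into $O''$, and $O''$ into $O'$.
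\end{proof}

\begin{theorem}\label{thm:simple}
We have $G^+=G\cap A^+$. This group lies in $\Sc$, is abstractly simple, and contains $U$ as a compact open subgroup.
\end{theorem}

\begin{proof}
We first show that $U\leq G^+$. Take $i,k\in I$ at distance at least $3$, and put $J:=J_i(o)$ and $J':=J_k(o)$. These walls are minimal, they do not cross, and no wall crosses both. Hence no shadow $O_K$ meets both $O_J$ and $O_{J'}$. Let $S$ be the down-set of walls $K$ such that $O_K$ meets $O_J$, and let $V$ be the pointwise stabiliser of $O_{J'}$ in $U$. Then $R_K\leq V$ for all $K\in S$. By Proposition~\ref{prop:series}, we have $U=VU(S_0)$ for every finite down-set $S_0\subseteq S$, and so $U=VU(S)$ by compactness. Since $O_J\subseteq C(S)$, each of $V$ and $U(S)$ fixes a sector pointwise. Thus both lie in $G^+$.

The group $G^+$ is rich, so it is transitive on chambers and $G^+_o/U\cong Q^+$. It follows that $G^+=G\cap A^+$. It also follows that $G_o^+$ is compactly generated and has finitely many orbits on the neighbours of $o$. As $X$ is connected, $G^+$ is compactly generated. It is non-discrete because $U$ is infinite.

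Let $B$ be a nontrivial normal subgroup of $G^+$. Some element of $B$ moves a chamber, and by Lemma~\ref{lem:walls}(2) it moves some shadow $O$ off itself. By (\ref{eq:comm}), $B$ contains the derived group of $R_\omega(O)$. By Lemma~\ref{lem:flip} the same holds for every shadow. The derived group of each $E_n$ is transitive on $n-1$ points, so $B$ flips.

Now let $O$ be any shadow and let $r\in R_\omega(O)$. Choose a shadow disjoint from $O$, and let $\Sigma_1,\Sigma_2$ be two of the sectors of which it is the union. Put $O_1:=X\setminus\Sigma_1$. By Lemma~\ref{lem:flip}, some $b\in B$ has $bO_1\subseteq\Sigma_2\subseteq O_1\setminus O$. The sets $b^mO$ with $m\geq0$ are then pairwise disjoint subsets of $O_1$. Since $G$ is closed, the product $\hat r:=\prod_{m\geq0}b^mrb^{-m}$ lies in $R_\omega(O_1)\leq G^+$. Hence $r=[\hat r,b]\in B$, and so $B=G^+$.
\end{proof}

%
%
\section{Local properties}\label{sec:local}

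In this section, primes indicate objects attached to a second admissible labelled graph, with its own local groups, marking and base chamber.

\begin{theorem}\label{thm:rigid}
Every isomorphism from an open subgroup of $U$ onto an open subgroup of $U'$ agrees near the identity with conjugation by a unique graph isomorphism $X\to X'$. In particular, if $G$ and $G'$ are locally isomorphic, then $(\Gamma,q)\cong(\Gamma',q')$.
\end{theorem}

The proof has two parts. An open subgroup of $U$ determines a cofinite part of the ordered set $\W$, and such a part determines $X$. The first part is an argument with subnormal subgroups in the style of Wielandt. For an open subnormal subgroup $B$ of $U$, let $\act(B)$ be the set of walls $J$ such that the stabiliser $B_J$ permutes the sectors of $J$ nontrivially. The group induced by $B_J$ is subnormal in $E_J$, so if $J\in\act(B)$ it contains the socle of $E_J$.

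\begin{lemma}\label{lem:act}
Let $B$ and $D$ be open subnormal subgroups of $U$.
\begin{enumerate}
\item $\act(U(S))=\W\setminus S$ for every finite down-set $S$.
\item The complement of $\act(B)$ is a finite down-set.
\item $\act(B\cap D)=\act(B)\cap\act(D)$.
\item If $D\leq B$, then a composition series from $B$ down to $D$ has exactly $|\act(B)\setminus\act(D)|$ non-abelian factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the remarks before Proposition~\ref{prop:series}, and it shows that $\act(B)$ is cofinite. Choose subnormal series $U=B_0\unrhd\cdots\unrhd B_d=B$ and $U=D_0\unrhd\cdots\unrhd D_d=D$.

(2) Let $J\in\act(B)$ and $K>J$. Some $b\in B_J$ moves the sector of $J$ containing $O_K$, so $bO_K\cap O_K=\emptyset$. By (\ref{eq:comm}) and induction, $B_m$ contains the $m$th derived group of $R_K$. As $E_K$ is not soluble, $K\in\act(B)$.

(3) Let $J\in\act(B)\cap\act(D)$. We show by induction on $m+n$ that $J\in\act(B_m\cap D_n)$. This is clear if $m=0$ or $n=0$. The inductive step holds because the socle of $E_J$ is perfect and
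\[[(B_m\cap D_{n-1})_J,(B_{m-1}\cap D_n)_J]\leq(B_m\cap D_n)_J.\]

(4) The number of non-abelian factors is well defined and additive, by the Jordan--H\"older theorem. So we may assume that $D=U(S)$. Take a chain of down-sets $\emptyset=S_0\subset\cdots\subset S_n=S$ with $S_m=S_{m-1}\cup\{K_m\}$. By Proposition~\ref{prop:series}, the quotient $(B\cap U(S_{m-1}))/(B\cap U(S_m))$ has one non-abelian composition factor if $K_m\in\act(B\cap U(S_{m-1}))$, and none otherwise. By (1) and (3), the first case occurs exactly when $K_m\in\act(B)$.
\end{proof}

\begin{proposition}\label{prop:poset}
Let $S\subseteq\W$ and $S'\subseteq\W'$ be finite down-sets. Every order isomorphism $f:\W\setminus S\to\W'\setminus S'$ is induced by a graph isomorphism $\Phi:X\to X'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:walls}(4), both $f$ and $f^{-1}$ preserve crossing.

\smallskip
{\em Step 1: chambers.} For a finite set $D\subseteq\W\setminus S$, let $\W_D$ be the set of walls $K\notin S$ with $\{J\notin S:J<K\}=D$. Let $X_D$ be the set of chambers $x$ such that the walls outside $S$ separating $x$ from $o$ are exactly those in $D$. The sets $X_D$ partition $X$. Each is finite, since any two of its chambers are separated by a wall in $D\cup S$. A wall $K\notin S$ lies in $\W_D$ if and only if $\gamma(K)\in X_D$. So by Lemma~\ref{lem:walls}(3), $\W_D$ is a cofinite subset of $\bigcup_{x\in X_D}\W(x)$.

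Make this union into a graph by joining walls that cross. The graph is locally finite, because each type occurs only finitely often. Each $\W(x)$ spans a copy of $\Gamma$. By Lemma~\ref{lem:walls}(2), after finitely many walls are deleted these copies are disjoint and have no edges between them. Since $\Gamma$ has one end, the ends of the graph $\W_D$ correspond bijectively to the chambers in $X_D$. Now $f$ maps this graph isomorphically onto $\W'_{f(D)}$. Letting $D$ vary, we obtain a bijection $\Phi$ from the chambers of $X$ to those of $X'$ such that
\begin{equation}\label{eq:ends}
f(\W(x)\setminus S)\text{ and }\W'(\Phi x)\text{ have finite symmetric difference, for all $x$.}
\end{equation}
The same construction applied to $f^{-1}$ gives $\Phi^{-1}$.

\smallskip
{\em Step 2: sectors.} Let $J\notin S$ have type $i$. We show that $\Phi$ maps the sectors of $J$ onto those of $fJ$. By (\ref{eq:ends}) and Lemma~\ref{lem:walls}(3), we have $\Phi O_J=O_{fJ}$. Form a graph on $\{K:K>J\}$ by joining walls that have a common upper bound. If $K$ and $M$ are joined, then $O_K$ meets $O_M$, so $N(K)$ and $N(M)$ lie in the same outer sector of $J$.

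Conversely, let $\Sigma$ be an outer sector. For each $y\in\Sigma\cap N(J)$, the walls $J_k(y)$ with $k\notin\st(i)$ are greater than $J$, and by (A2) they span a connected subgraph. If $y,z\in\Sigma\cap N(J)$ are joined by an edge of type $j$, and $k\notin\st(i)$ is a neighbour of $j$, then $J_k(y)=J_k(z)$. Since $\Sigma\cap N(J)$ is connected, all these walls lie in one component. Now let $K>J$ with $N(K)\subseteq\Sigma$. If $N(K)$ meets $N(J)$, then $K$ is one of these walls. Otherwise $K$ is greater than one of them, namely the first wall used by a shortest path from $N(J)$ to $N(K)$.

So the components of this graph correspond to the outer sectors of $J$. A chamber $x$ lies in a given outer sector if and only if almost all of $\W(x)$ lies in the corresponding component. The graph is defined in terms of the order, so the claim follows from (\ref{eq:ends}).

\smallskip
{\em Step 3: tests for panels.} Call a panel {\em good} if its image under $\Phi$ is a panel. A {\em cluster} is a component of the graph with vertex set $X$ whose edges are those of the walls in $S$. Two chambers lie in the same cluster if and only if no wall outside $S$ separates them, so by Step 2 the map $\Phi$ takes clusters onto clusters. A chamber is {\em free} if it is alone in its cluster, that is, if it lies in no carrier $N(J)$ with $J\in S$. We claim the following.
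\begin{itemize}
\item[(a)] Almost all panels containing any given chamber are good.
\item[(b)] A panel consisting of free chambers is good.
\item[(c)] Let $i,j$ be adjacent. If all panels in the grid $xP_{\{i,j\}}$ other than $xP_i$ are good, then so is $xP_i$.
\end{itemize}

Let $\pi$ be the panel at $x$ of a wall $K\notin S$. Suppose that the chambers of $\pi\setminus\{x\}$ are free and that $fK\in\W'(\Phi x)$. Let $\pi'$ be the panel of $fK$ at $\Phi x$. For $y\in\pi\setminus\{x\}$, the only wall outside $S'$ separating $\Phi y$ from $\Phi x$ is $fK$. So the cluster of $\Phi y$ meets $\pi'$, and since $\Phi y$ is free it lies in $\pi'$. By Step 2 we have $|\pi|=|\pi'|$, so $\pi$ is good. By (\ref{eq:ends}) and Lemma~\ref{lem:walls}(1), our suppositions hold for almost all panels at $x$. This proves (a).

Suppose that all chambers of $\pi$ are free, and let $x,y\in\pi$ be distinct. Then $K\notin S$. A geodesic from $\Phi x$ to $\Phi y$ uses just one wall outside $S'$, namely $fK$, and both its ends are free. So it has length one, and $fK\in\W'(\Phi x)$. The previous paragraph now gives (b).

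For (c), take two good panels $\pi_1,\pi_2$ of type $i$ in the grid, and let $\Phi\pi_1$ have type $i'$. The images of $\pi_1$, $\pi_2$ and any two panels of type $j$ in the grid determine a $4$-cycle whose edges lie in four different panels. This cycle is induced, since every triangle lies in a panel. By (W1), the images of the panels of type $j$ all have the same type $j'$, which is adjacent to $i'$. Their union is therefore a coset of $P'_{\{i',j'\}}$. The images of the panels of type $i$ other than $xP_i$ are all but one of the panels of type $i'$ in this coset. The remaining one must be $\Phi(xP_i)$.

\smallskip
{\em Step 4: almost all panels are good.} Call a chamber $x$ {\em generic} if it lies in $N(J)$ for some $J\in S$, its distance from the carrier of every other wall in $S$ exceeds $3$, and the cluster of $\Phi x$ is a panel. By Lemma~\ref{lem:walls}(5), applied in both $X$ and $X'$, almost all chambers are free or generic. By (a) and (b), it suffices to show that every panel at a generic chamber $x$ is good.

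Let $J$ be as above, of type $i$. The panel $xP_i$ is the cluster of $x$, so it is good. Let $y\in N(J)$ be equal or adjacent to $x$. If $k,l\notin\st(i)$ are adjacent, then all chambers of $yP_{\{k,l\}}$ other than $y$ are free. So by (b) and (c), $yP_k$ is good if and only if $yP_l$ is. By (a) and (A2), it follows that $yP_k$ is good for all $k\notin\st(i)$. Finally let $j\in\lk(i)$, and choose a neighbour $k\notin\st(i)$ of $j$. In the grid $xP_{\{j,k\}}$, the panels of type $k$ have just been shown to be good, and the chambers outside $xP_j$ are free. Hence $xP_j$ is good by (b) and (c).

\smallskip
{\em Step 5: all panels are good.} Suppose not. Among the finitely many panels that are not good, choose one as far as possible from $o$, and let $x$ be its chamber nearest to $o$. Let $Z$ be the set of types $k$ such that $J_k(x)$ separates $x$ from $o$. For each of these walls $K$ we have $x\in O_K\cap N(K)$, so any two of them are incomparable and must cross. Thus $Z$ is empty, a vertex or an edge, and $\Gamma\setminus Z$ is connected. By (a), there are adjacent $i,j\notin Z$ such that $xP_j$ is good and $xP_i$ is not. All chambers of $xP_{\{i,j\}}$ other than $x$ are farther from $o$ than $x$ is. So the remaining panels of this grid are good, which contradicts (c).

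By symmetry $\Phi^{-1}$ also maps panels to panels, so $\Phi$ is a graph isomorphism. It induces $f$ by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\varphi:V\to V'$ be the given isomorphism. Restrict it first to an open normal subgroup of $U$, and then to the preimage of an open normal subgroup of $U'$. We may thus assume that $V$ and $V'$ are subnormal.

By Lemma~\ref{lem:act}(1)--(3), as $B$ ranges over the open subnormal subgroups of $V$, the sets $\act(V)\setminus\act(B)$ are exactly the finite down-sets of $\act(V)$. By Lemma~\ref{lem:act}(3) and (4), we have $\act(B)\subseteq\act(D)$ if and only if all composition factors between $B$ and $B\cap D$ are abelian. This condition is preserved by $\varphi$. Hence $\varphi$ induces an isomorphism from the lattice of finite down-sets of $\act(V)$ to that of $\act(V')$. The non-empty join-irreducible elements of these lattices are the down-sets with a greatest element. So we obtain an order isomorphism $f:\act(V)\to\act(V')$. Since $\act(vBv^{-1})=v\act(B)$, it satisfies $f(vJ)=\varphi(v)f(J)$ for $v\in V$.

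Let $\Phi$ be given by Proposition~\ref{prop:poset}. For $v\in V$, the automorphisms $\Phi v\Phi^{-1}$ and $\varphi(v)$ agree on almost all walls. By Lemma~\ref{lem:walls}(2) they agree on all chambers.

For uniqueness, suppose that $g\in A$ moves a chamber $x$. By Lemma~\ref{lem:walls}(2) and (3), we have $gO_K\cap O_K=\emptyset$ for almost all $K\in\W(x)$, and then $g$ does not centralise $R_K$. Every open subgroup of $U$ contains almost all $R_K$, so $g$ centralises no open subgroup.
\end{proof}

By Theorem~\ref{thm:rigid}, we can identify $\Germ(G^+)$ with the commensurator of $U$ in $A$. We denote this group by $L$. It carries the topology in which $U$ is open, and the inclusion $L\to A$ is continuous.

\begin{lemma}\label{lem:L}
If $g\in A$ and $g\omega$ agrees with $\omega$ at almost all walls, then $g\in L$. If each $E_n$ is self-normalising in $\Sym(n-1)$, then the converse holds and $|L:U|$ is countable.
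\end{lemma}

\begin{proof}
If $g\omega$ and $\omega$ agree at almost all walls, then an open subgroup of $U$ preserves $g\omega$, and a smaller open subgroup lies in $gUg^{-1}$. The same applies to $g^{-1}$, so $g\in L$.

Conversely, let $g\in L$. For almost all $J$ we have $gR_Jg^{-1}\leq U$. For these $J$, the groups of the markings $(g\omega)_{gJ}$ and $\omega_{gJ}$ have the stabiliser of a sector in common. Represent the two markings by bijections $\beta_1,\beta_2$ that send this sector to $n$. Then $\beta_1\beta_2^{-1}$ normalises $E_n$, so it lies in $E_n$ and the markings coincide. The orbit $L\omega$ is therefore countable, and so is $|G:U|$.
\end{proof}

\begin{proposition}\label{prop:open}
Let $H\leq L$ be open and topologically simple, and let $S$ be a finite down-set with $U(S)\leq H$. Then every shadow has the form $hO_K$ with $h\in H$ and $K\notin S$. Moreover, $H$ is rich.
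\end{proposition}

\begin{proof}
The group $H$ has no nontrivial discrete quotient, so $H\leq A^+$. If $H$ fixed a chamber $x$, then for the same reason $\tau(H,x)$ would be trivial and $H$ would fix each panel at $x$ pointwise. Since $X$ is connected, $H$ would be trivial. So $H$ moves $o$, and therefore acts faithfully on the orbit $Ho$. Every shadow contains some $O_K$ with $K\notin S$, and $1\neq R_K\leq H$. Hence $Ho$ meets every shadow.

Let $\Sigma$ be a sector of a wall $J$, and let $r\geq1$ exceed the distance from $o$ to the carrier of each wall in $S$. By Lemma~\ref{lem:walls}(1), there are shadows $\Sigma\setminus N(J)\supseteq O_1\supseteq\cdots\supseteq O_r$ belonging to $r$ distinct walls. Choose $h\in H$ with $ho\in O_r$. The distance from $ho$ to $N(J)$ is at least $r$, so $K:=h^{-1}J\notin S$. Also $X\setminus\Sigma=hO_K$. Finally, $H$ contains $hR_Kh^{-1}=R_{h\omega}(X\setminus\Sigma)$.
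\end{proof}

The last result of this section lets us pass from topological to abstract isomorphism.

\begin{proposition}\label{prop:abstract}
Let $H\leq L$ be open and second countable. Every abstract isomorphism from $H$ to a second countable locally compact group is a homeomorphism.
\end{proposition}

\begin{proof}
Use the isomorphism to put a second topology $\mathcal{T}$ on $H$. Fix a chamber $x$, and let $\K_0$ be the cofinite set of walls $K\in\W(x)$ with $O_K=O(K,x)$ and $R_K\leq H$. We claim that $h\in H$ moves $x$ if and only if there is a cofinite set $\K\subseteq\K_0$ such that $hR_Kh^{-1}$ commutes with $R_M$ for all $K,M\in\K$. If $hx\neq x$, then such a set exists by Lemma~\ref{lem:walls}(2). If $hx=x$, then any cofinite $\K$ contains walls $K$ and $M=hK$. The groups $hR_Kh^{-1}$ and $R_M$ are both $2$-transitive on the outer sectors of $M$, so they do not commute.

Hence $H_x$ is a Borel subgroup for $\mathcal{T}$. It has countable index, so it has positive Haar measure and is $\mathcal{T}$-open. Both topologies on $H$ thus refine the Hausdorff topology inherited from $A$, and so the identity map between them has closed graph. Now apply the open mapping theorem to the two projections of this graph.
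\end{proof}

%
%
\section{Uncountably many local isomorphism classes of each size}\label{sec:count}

We first construct admissible graphs, by a variant of Frucht's method.

\begin{lemma}\label{lem:graphs}
Let $\Lambda$ be a one-ended group generated by involutions $t_1,\ldots,t_m$, let $k\geq0$, and put $Q:=\Lambda\times\Sym(k)$. Then $Q$ acts on a graph $\Gamma$ with the following properties.
\begin{enumerate}
\item If $q$ is any labelling whose fibres are the $Q$-orbits, then $(\Gamma,q)$ is admissible, $\Aut(\Gamma,q)=Q$, and $Q^+=\Lambda$.
\item If $k\geq1$, there is a $Q$-orbit of {\em special} vertices, which splits into $k$ orbits of $\Lambda$ that are permuted naturally by $\Sym(k)$. There is another $Q$-orbit, of {\em base} vertices, none of which is adjacent to a special vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By a {\em long edge} we mean a path of length $3$ whose two interior vertices are new. Let $T_0$ be a finite symmetric generating set of $Q$, and put $T:=(T_0\cup T_0^2)\setminus\{1\}$. The Cayley graph of $Q$ with respect to $T$ has no cut vertex. Take the elements of $Q$ as base vertices, and add the following.
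\begin{itemize}
\item For each $g\in Q$ and $s\in T$, a long edge from $g$ to $gs$.
\item For each $l\leq m$ and each coset $c\in Q/\langle t_l\rangle$, a path $c_1c_0c_2$ on three new vertices, and long edges from both elements of $c$ to each of $c_1$ and $c_2$.
\item If $k\geq1$, for each left coset $c$ of $\langle t_1\rangle\times\Sym(k-1)$, a special vertex, and a long edge to it from each element of $c$.
\end{itemize}
The resulting graph $\Gamma$ is connected and locally finite. The group $Q$ acts on it by left multiplication, with finite stabilisers and finitely many orbits, so $\Gamma$ has one end. Every cycle contains at least two long edges, and no vertex has valency one. Thus (A1) and (2) hold.

A star contains at most one base vertex. If it contains the base vertex $g$, then its other vertices are interior to long edges at $g$. Outside the star, the other base vertices are still connected to one another. Each special vertex, and each $c_1$ and $c_2$, keeps a long edge to one of them, and what is left of a long edge at $g$ is attached to its other end. Suppose instead that the star contains no base vertex. Then it misses the long edges of the first kind, and meets each other long edge in at most a terminal segment, whose last vertex is special or is some $c_1$ or $c_2$. If the star contains both $c_1$ and $c_2$, then it contains $c_0$. So again every remaining vertex is connected to the base vertices. This proves (A2).

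Suppose that an automorphism preserves every $Q$-orbit and fixes a base vertex $g$. The neighbours of $g$ lie in distinct orbits, so it fixes all long edges at $g$ pointwise. By connectedness it fixes every long edge pointwise, and hence is trivial. Thus $\Aut(\Gamma,q)=Q$. Finally, $Q$ acts freely on the interior vertices of long edges, and the only stars containing no such vertex are the stars $\st(c_0)$. For $c=g\langle t_l\rangle$ we have $Q[c_0]=g\langle t_l\rangle g^{-1}$. No two of the vertices $c_0$ are adjacent, so $Q^+=\Lambda$ and (A3) holds.
\end{proof}

From now on $\Gamma$ is such a graph. We give the orbits of non-special vertices distinct even labels $n>22$, with local groups $F_n=\Sym(n)$. A wall is {\em special} if its type is special; every other wall has only one marking. It remains to choose $k$, and the label and local group for the special vertices. We do this in three ways.

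\subsection{Finite classes}
Let $F:=\Aut M_{22}\leq\Sym(22)$. This group is $3$-transitive, and its point stabiliser is $E=\mathrm{P\Sigma L}_3(4)$, acting on the $21$ points of the projective plane of order $4$. Apart from alternating and symmetric groups, the $2$-transitive groups of degree $22$ are the conjugates of $M_{22}$ and $F$. Those of degree $21$ are the conjugates of the groups between $\mathrm{PSL}_3(4)$ and its normaliser $\mathrm{P\Gamma L}_3(4)$, where the quotient is $\Sym(3)$. See \cite[Section 7.7 and Appendix B]{DM}.

\begin{lemma}\label{lem:M22}
\begin{enumerate}
\item Every $\alpha\in\Sym(21)$ lies in $\langle E,\alpha^{-1}E\alpha\rangle$. In particular, $E$ is self-normalising.
\item The only transitive subgroups of $\Sym(22)$ containing $E$ are $F$ and $\Sym(22)$. In particular, $F$ is self-normalising.
\end{enumerate}
\end{lemma}

\begin{proof}
The field automorphism fixes $7$ of the $21$ points, so it is an odd permutation. Hence the subgroups of $\Sym(21)$ containing $E$ are $E$, $\mathrm{P\Gamma L}_3(4)$ and $\Sym(21)$. None of these is normal in a larger one, so each is self-normalising. Put $B:=\langle E,\alpha^{-1}E\alpha\rangle$. Then $B$ and $\alpha B\alpha^{-1}$ both contain $E$ and have the same order. So they are equal, and $\alpha\in B$.

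A proper transitive subgroup of $\Sym(22)$ containing $E$ is $2$-transitive and contains an odd permutation. It is therefore $\alpha F\alpha^{-1}$ for some $\alpha\in\Sym(21)$. Comparing point stabilisers shows that $\alpha$ normalises $E$, so $\alpha\in E$.
\end{proof}

Let $k\geq0$, and give the special vertices label $22$ and local group $F$. By Lemma~\ref{lem:L}, the group $L$ consists of the automorphisms that change $\omega$ at only finitely many walls. Number the $Q^+$-orbits of special vertices $1,\ldots,k$. For $Z\subseteq\{1,\ldots,k\}$, a {\em $Z$-wall} is a special wall whose type lies in an orbit indexed by $Z$. The set of $Z$-walls is $A^+$-invariant, so
\[G_Z:=\{g\in L\cap A^+: g\omega\text{ and }\omega\text{ differ only at $Z$-walls}\}\]
is an open subgroup of $L$. It contains $G_\emptyset=G^+$ and all switches at $Z$-walls.

\begin{theorem}\label{thm:finite}
The groups $G_Z$ are abstractly simple and lie in $\Sc$. Every topologically simple open subgroup of $L$ is conjugate to one of them. Two of them are conjugate if and only if their index sets have the same size. Hence $\nu(G^+)=k+1$.
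\end{theorem}

\begin{proof}
Let $H\leq L$ be open and topologically simple, and choose a finite down-set $S$ with $U(S)\leq H$. By Proposition~\ref{prop:open}, $H$ is rich. So for each special wall $J$, the group induced by $H_J$ on the sectors of $J$ is transitive and contains a conjugate of $E$. It contains $E_J$ if $J\notin S$. By Lemma~\ref{lem:M22}(2), this group is either the full symmetric group or the group of a unique marking $\omega'_J$. In the latter case $\omega'_J=\omega_J$ if $J\notin S$. By Lemma~\ref{lem:rich}, the former case occurs exactly at the $Z$-walls, for some set $Z=Z(H)$.

The family of markings $\omega'_J$ is $H$-invariant. Complete it by $\omega$ to a marking $\omega'$ of $X$, which then agrees with $\omega$ at almost all walls. By Lemmas~\ref{lem:extend}(1) and~\ref{lem:L}, a type-preserving element of $L$ takes $\omega'$ to $\omega$. After conjugating $H$ by this element, and choosing $S$ again, we have $H\leq G_Z$ with $Z=Z(H)$. We show that these conditions force $H=G_Z$.

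We first claim that if $J\notin S$ is a $Z$-wall, then every permutation $\alpha$ of its outer sectors is induced by a switch at $J$ that lies in $H$. The elements of $H$ supported in $O_J$ form a normal subgroup of the stabiliser of $O_J$ in $H$. They therefore induce a normal subgroup of $\Sym(21)$ containing $E$, which must be $\Sym(21)$. Among those inducing $\alpha$, choose $h$ so that $h\omega$ differs from $\omega$ at as few walls as possible.

Suppose that $h$ is not a switch. Let $K$ be maximal among the walls at which $h\omega$ and $\omega$ differ, so that $K>J$. As $h$ fixes $o$ and $J$, we also have $h^{-1}K>J$. So neither $K$ nor $h^{-1}K$ lies in $S$. Hence $H$ contains both
\[R_K=R_\omega(O_K)\quad\text{and}\quad hR_{h^{-1}K}h^{-1}=R_{h\omega}(O_K).\]
By the maximality of $K$, both groups preserve the restriction of $\omega$ to the set of walls greater than $K$. Let $\beta$ be a permutation of the outer sectors of $K$ that takes $(h\omega)_K$ to $\omega_K$. Our two groups induce $E_K$ and $\beta^{-1}E_K\beta$. By Lemma~\ref{lem:M22}(1), some element $t$ of the group they generate induces $\beta$. Then $th\omega$ agrees with $\omega$ at all walls $M\geq K$, and with $h\omega$ at all other walls. Since $th$ is supported in $O_J$ and induces $\alpha$, this contradicts the choice of $h$. The claim follows.

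Now suppose that $g\in G_Z$ and that $g\omega$ differs from $\omega$ at $J$. Let $\alpha$ be a permutation of the outer sectors of $J$ taking $(g\omega)_J$ to $\omega_J$, and let $h$ be any switch at $J$ inducing $\alpha$. Then $hg\omega$ differs from $\omega$ at one wall fewer than $g\omega$ does. If $g$ is supported in $O_K$ with $K\notin S$, then $J\geq K$, and by the claim we can take $h\in H$. Repeating this reduces $g$ to an element of $R_K\leq H$, so $g\in H$. By Proposition~\ref{prop:open}, it follows that $H$ contains every element of $G_Z$ that is supported in a shadow. In particular $H$ contains $G^+$ and all switches at $Z$-walls. The same reduction now takes an arbitrary $g\in G_Z$ into $G\cap A^+=G^+$. Thus $H=G_Z$.

Conversely, let $Z$ be given. For each $z\in Z$ choose a $\{z\}$-wall, and a switch $g_z$ at this wall that changes its marking. Let $H\leq G_Z$ be generated by $G^+$ and the groups $g_zG^+g_z^{-1}$. By Lemma~\ref{lem:germ}(3), $H$ is abstractly simple and lies in $\Sc$. At each chosen wall, the group induced by $H$ contains the groups of two different markings. So $Z(H)=Z$, and $H=G_Z$ by what we have just proved.

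Finally, $\bar\tau$ takes values in $Q/Q^+=\Sym(k)$, and $Z(gHg^{-1})=\bar\tau(g)Z(H)$ for $g\in L$. So $|Z|$ is a conjugacy invariant of $G_Z$. For $g\in G$ we have $gG_Zg^{-1}=G_{\bar\tau(g)Z}$, and $\bar\tau(G)=\Sym(k)$ by Lemma~\ref{lem:extend}(4). There are thus exactly $k+1$ conjugacy classes, and Lemma~\ref{lem:germ} gives $\nu(G^+)=k+1$.
\end{proof}

\subsection{Infinite classes}
For the remaining two constructions take $k=1$. Then $Q=Q^+$, and so $G=G^+$.

\begin{theorem}\label{thm:countable}
Give the special vertices label $12$ and local group $M_{12}$. Then $\nu(G)=\aleph_0$, and infinitely many isomorphism types occur among the groups $\langle G,gGg^{-1}\rangle$ with $g\in L$.
\end{theorem}

\begin{proof}
The point stabiliser $M_{11}$ is simple and self-normalising in $\Sym(11)$. So $\nu(G)\leq\aleph_0$, by Lemma~\ref{lem:L} and Proposition~\ref{prop:criterion}. We shall tell subgroups of $L$ apart by their fixed points in certain affine actions.

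Since $M_{12}\leq\Alt(12)$, a marking of a special wall determines one of two {\em orientations}, namely the $\Alt(12)$-orbit containing it. Let $\W_{\rm sp}$ be the set of special walls. For $g\in L$, let $c(g)\in\FF_2[\W_{\rm sp}]$ be the sum of the finitely many walls at which $g\omega$ and $\omega$ have different orientations. Then $c(gh)=c(g)+gc(h)$. By Lemmas~\ref{lem:extend}(1) and~\ref{lem:L}, the map $c$ is surjective.

Let $D:=\langle a,b\mid a^2,b^2\rangle$. Put $s_i:=a$ if $i$ is special, $s_i:=b$ if $i$ is a base vertex, and $s_i:=1$ otherwise. For chambers $x,y$ put $\delta(x,y):=s_{i_1}\cdots s_{i_n}$, where $i_1,\ldots,i_n$ are the types along a geodesic from $x$ to $y$. This is the image in $D$ of the Weyl distance. It is well defined, because reduced words in $P$ are unique up to commutations, and $s_i,s_j$ commute when $i,j$ are adjacent. It is $A$-invariant, because $s_i$ depends only on $q_i$. Also $\delta(x,o)$ takes every value in $D$ as $x$ varies.

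Let $\theta_i$ be the linear map on $\FF_2[X]$ that sends a chamber $y$ to the sum of the other chambers of $yP_i$. If $z$ is the chamber of this panel nearest to $x$, then $\delta(x,\cdot)$ takes the value $\delta(x,z)s_i$ on the other $q_i-1$ chambers. Since $q_i$ is even, the linear extension of $\delta(x,\cdot)$ satisfies
\begin{equation}\label{eq:hecke}
\delta(x,\theta_iy)=\delta(x,y)s_i\quad\text{in }\FF_2[D].
\end{equation}

For a special wall $J$ of type $i$, put $r(x,J):=\delta(x,y)a\delta(x,y)^{-1}$, where $y\in N(J)$. This does not depend on $y$, because $s_j\in\{1,a\}$ for all $j\in\st(i)$. Extend $r(x,\cdot)$ linearly. Fix a special vertex $i$ and a base vertex $j$. For each odd prime $p$, let $m_p\in\FF_2[\W_{\rm sp}]$ be the image of $o+(\theta_j\theta_i)^po$ under the linear map $y\mapsto J_i(y)$. By (\ref{eq:hecke}),
\begin{equation}\label{eq:mp}
r(x,m_p)=\delta(x,o)\bigl(a+(ab)^{2p}a\bigr)\delta(x,o)^{-1}.
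\end{equation}
Choose $g_p\in L$ with $c(g_p)=m_p$, and put $H(p):=\langle G,g_pGg_p^{-1}\rangle$.

Let $\ell$ be an odd prime and $D_\ell:=D/\langle(ab)^\ell\rangle$. Let $\mathcal{M}_\ell$ be the space of all functions $X\to\FF_2[D_\ell]$, on which $A$ acts by translation. Write $r_\ell(m)\in\mathcal{M}_\ell$ for the reduction of the function $x\mapsto r(x,m)$. The map $r_\ell$ is linear and $A$-equivariant, so
\[g\ast\xi:=g\xi+r_\ell(c(g))\]
defines an affine action of $L$ on $\mathcal{M}_\ell$. Since $G$ is transitive on chambers, its fixed points are the constant functions. The fixed points of $g_pGg_p^{-1}$ are therefore the sums of $r_\ell(m_p)$ with a constant. So $H(p)$ has a fixed point if and only if $r_\ell(m_p)$ is constant. By (\ref{eq:mp}), this means that $a+(ab)^{2p}a$ is central in $\FF_2[D_\ell]$. If $\ell=p$, this element is zero. If $\ell\neq p$, it is the sum of two of the $\ell\geq3$ conjugate reflections, and so is not central.

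Thus $H(p)$ has a fixed point in $\mathcal{M}_\ell$ exactly when $\ell=p$. The groups $H(p)$ are therefore pairwise non-conjugate in $L$. By Lemma~\ref{lem:germ}, they are pairwise non-isomorphic members of $\Sc$.
\end{proof}

\begin{theorem}\label{thm:continuum}
Give the special vertices label $6$ and local group $\Alt(6)$. Then $\nu(G)=\cont$, and $\cont$ isomorphism types occur among the groups $\langle G,gGg^{-1}\rangle$ with $g\in L$.
\end{theorem}

\begin{proof}
Each special wall has two markings. So every marking of $X$ can be written uniquely as $\omega+m$, where $m$ is a function from the special walls to $\FF_2$. By Lemma~\ref{lem:rich}, $G$ is transitive on special walls, so it fixes exactly two markings. Its normaliser in $A$ permutes these, and hence $|\Out G|\leq2$ by Lemma~\ref{lem:germ}(2).

The group $A_0:=\{g\in A_o:\tau(g,o)=1\}$ is compact, by Proposition~\ref{prop:series} applied with all local groups symmetric. Its orbits on walls are thus finite, and there are $\cont$ functions $m$ invariant under $A_0$. For each of them, Lemma~\ref{lem:extend}(1) gives $g_m\in A_0$ with $g_m\omega=\omega+m$. The markings $\omega$ and $\omega+m$ have the same stabiliser $U$ in $A_0$. So $g_m$ normalises $U$, and $g_m\in L$. Hence $|L:G|=\cont$, and Proposition~\ref{prop:criterion} applies.
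\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:dichotomy}, and the upper bound in (2) was noted after its proof.

Grigorchuk (\cite{Grigorchuk}) constructed $\cont$ pairwise non-isomorphic infinite torsion groups, each generated by three involutions. By Stallings' theorem, a finitely generated infinite torsion group has one end. Fix $\kappa$. For each of these groups $\Lambda$, the appropriate one of Theorems~\ref{thm:finite}, \ref{thm:countable} and~\ref{thm:continuum} gives a group $G^+\in\Sc$ with $\nu(G^+)=\kappa$. By Theorem~\ref{thm:rigid}, the local isomorphism class of $G^+$ determines $(\Gamma,q)$, and so determines $Q^+=\Lambda$ up to isomorphism. This proves (2).

The same three theorems, with Lemma~\ref{lem:germ}, give $\kappa$ pairwise non-isomorphic, abstractly simple, compactly generated open subgroups of $L$, all containing $U$. By Proposition~\ref{prop:abstract}, no two of them are abstractly isomorphic. If $\kappa=k+1$ is finite, take the chain $G_\emptyset<G_{\{1\}}<\cdots<G_{\{1,\ldots,k\}}$. The last assertion of (3) then follows from Lemma~\ref{lem:germ}(1) and Theorem~\ref{thm:finite}.
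\end{proof}

\end{document}
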